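\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal bounds on thermally assisted tunneling at arbitrary substrate coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Optimal bounds are derived for the thermally assisted tunneling of an adsorbate coupled linearly, at any strength, to an arbitrary harmonic substrate.
Once the mass, the potential, and the crossover temperature are fixed, the instanton exponent lies at every temperature between the values for two frictionless one-dimensional problems, and every value in between occurs.
The same two problems bound the centroid density of path-integral rate theory, without any semiclassical approximation.
In particular, friction increases the zero-temperature exponent by at least the inverse Grote-Hynes factor.
For the copper dimer on Cu(111) the bounds limit both the tunneling exponent and the vibronic coupling.
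\end{abstract}

\maketitle

Low-temperature scanning tunneling microscopy has made it possible to watch individual adsorbates tunnel between binding sites \cite{Lauhon,Heinrich}.
A remarkable example is the copper dimer on Cu(111).
Repp {\it et al.} \cite{Repp} found that its hopping from the fcc-fcc to the fcc-hcp configuration is governed by thermally assisted tunneling below 5\,K.

The role of the substrate in this process has remained open.
The data were described by a rigid parabolic barrier \cite{HillWheeler}, which gives an Arrhenius plot with two slopes: the barrier height $E_B$ above a crossover temperature $T_C$, and the energy difference $\Delta E$ of the two sites below it.
The same work inferred a very strong vibronic coupling from the absence of level structure.
This coupling does not enter the model, and its frequency dependence is unknown.
The question is therefore what can be said about tunneling when the substrate is known only through $T_C$.

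The general framework is due to Caldeira and Leggett \cite{CL}, who also gave variational bounds for Ohmic friction at zero temperature.
Exact dissipative instantons are known for special potentials and baths \cite{Exact}.
Otherwise the spectral density must be specified and the problem solved numerically \cite{GOW}.
This can now be done with first-principles electronic friction \cite{Litman}, and uniformly through $T_C$ \cite{Lawrence}.
Closest to the present work is Pollak's proposal to replace the barrier frequency in the parabolic tunneling formula by that of the unstable normal mode \cite{Pollak86}.
It is an approximation, whose accuracy decreases with the friction and the anharmonicity of the barrier \cite{Hontscha}.
Fast and slow phonons have likewise been treated as limiting approximations \cite{Sethna,Sudden}, and bounds based on the unstable mode exist for classical rates \cite{PTB}.
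We are not aware of optimal quantum bounds that hold for all spectral densities.

In this work we determine the exact range of the tunneling exponent over all harmonic substrates with a given $T_C$, for a general barrier and at all temperatures.
We also prove the corresponding bounds at finite $\hbar$.
The proofs rest on one factorization of the action and on convexity.

Our model is a coordinate $q$ of mass $m$ in a twice continuously differentiable potential $V\geq0$ of at most quadratic growth.
The potential rises strictly from a minimum $V(a)=0$ to the barrier top $V(0)=E_B$ and falls strictly to a minimum $V(b)=\Delta E$, where $a<0<b$.
Let $-m\omega^2$ be the lower bound of $V''$, assumed finite, so that
\begin{equation}
W(q)=V(q)+\tfrac12m\omega^2q^2
\end{equation}
is convex.
With $\tau=\hbar/kT$ and $\nu_n=2\pi n/\tau$, a closed imaginary-time path (loop) $q(t)=\sum_nq_ne^{i\nu_nt}$ has the action \cite{CL}
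\begin{align}
A[q]&=\frac\tau2\sum_nK(\nu_n)|q_n|^2+\int_0^\tau V(q)\,dt,\label{action}\\
K(\nu)&=m\nu^2+\int\frac{\nu^2\,\mu(dw)}{\nu^2+w^2}.
\end{align}
The substrate is described by $\mu(dw)=2J(w)dw/\pi w$, where $J$ is the spectral density.
We allow every positive measure on $(0,\infty)$ with $\int\mu(dw)/(1+w^2)<\infty$.
This covers phonon bands, localized modes, and Ohmic electronic friction.
We define $\lambda$, $\kappa$, and $T_C$ by
\begin{equation}
K(\lambda)=m\omega^2,\qquad\kappa=\frac\lambda\omega\leq1,\qquad T_C=\frac{\hbar\lambda}{2\pi k}.
\end{equation}
If the curvature is most negative at the top, as for a cosine, then $\kappa$ is the Grote-Hynes factor \cite{GH} and $T_C$ is the usual crossover temperature \cite{HGIW}.
The proofs do not need this property.

We consider the two standard rate theories for Eq.\,(\ref{action}).
In instanton theory the rate is proportional to $e^{-S/\hbar}$, where $S$ is the height of the pass in the space of loops \cite{Mills}:
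\begin{equation}
S=\inf_{\{q^s\}}\ \max_{0\leq s\leq1}A[q^s].\label{pass}
\end{equation}
The infimum runs over continuous families of loops (in the Sobolev norm $H^1$) with values in $[a,b]$ that join the constant loop $a$ to the constant loop $b$.
In path-integral transition state theory \cite{Centroid} the rate is
\begin{equation}
\Gamma=\kappa\sqrt{\frac{kT}{2\pi m}}\;\frac{G(0)}{Z},\qquad Z=\int G(X)\,dX.\label{rate}
\end{equation}
Here $G(X)$ is the equilibrium density of the centroid $X=q_0$, in any normalization, and $Z$ is integrated over the reactant well.

The starting point is to factor out the zero of $K-m\omega^2$.
Subtracting $K(\lambda)$ from $K(\nu)$ gives
\begin{align}
K(\nu)-m\omega^2&=(\nu^2-\lambda^2)M(\nu),\\
M(\nu)&=m+(m^*-m)\int\frac{w^2\,\rho(dw)}{\nu^2+w^2},\label{M}
\end{align}
with $m^*=m/\kappa^2$ and $(m^*-m)\rho(dw)=\mu(dw)/(\lambda^2+w^2)$.
Since $M(0)=m\omega^2/\lambda^2=m^*$, the measure $\rho$ has total weight one.
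Conversely, every probability measure $\rho$ on $(0,\infty)$ defines a substrate with the given $T_C$.
The function $M$ decreases from $m^*$ to $m$, and the action becomes
\begin{align}
A[q]&=Q[q]+\int_0^\tau W(q)\,dt-\tfrac12\tau m\omega^2X^2,\label{split}\\
Q[q]&=\tau\sum_{n\geq1}(\nu_n^2-\lambda^2)M(\nu_n)|q_n|^2.
\end{align}
We normalize the centroid density as $G=\lim_{N\to\infty}G_N$ with
\begin{equation}
G_N(X)=\int\prod_{n=1}^N\frac{\tau\nu_n^2M(\nu_n)\,d^2q_n}{\pi\hbar}\;e^{-A[q]/\hbar},\label{G}
\end{equation}
where $q_n=0$ for $n>N$.
Setting $M(\nu_n)=m^*$ for all $n\geq1$ defines the {\it fast} substrate, and setting $M(\nu_n)=m$ defines the {\it slow} one.
Their actions are
\begin{align}
A_{\rm fast}&=\int_0^\tau\left[\tfrac12m^*\dot q^2+V(q)\right]dt,\\
A_{\rm slow}&=\int_0^\tau\left[\tfrac12m\dot q^2+V(q)+\tfrac12\alpha(q-X)^2\right]dt,\label{slow}
\end{align}
with $\alpha=(1-\kappa^2)m\omega^2$.
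The first describes a heavier particle, the second a particle tied to its centroid by a spring.
Neither contains friction.

Our main result is that, for every substrate and all $T>0$, $\hbar>0$, and $X$,
\begin{gather}
S_{\rm fast}\leq S\leq S_{\rm slow},\label{mainS}\\
G_{\rm slow}(X)\leq G(X)\leq G_{\rm fast}(X).\label{mainG}
\end{gather}
None of the four bounds can be improved at given $m$, $V$, and $T_C$.
In each line, every value strictly between the bounds is attained by a substrate with a single mode.

The fast bounds follow from a smoothing of the paths.
As a function of $\nu^2$, the ratio $M/m^*$ is analytic off the negative axis, positive on the positive axis, and maps the upper half plane into the closed lower one.
Its square root has the same three properties.
These properties characterize the Stieltjes functions, and the bounded ones have the form $c+\int w^2\rho'(dw)/(\nu^2+w^2)$ with $c\geq0$ and $\rho'\geq0$ \cite{SSV}.
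Hence $\sqrt{M(\nu)/m^*}$ is the Fourier transform of
\begin{equation}
p(t)=c\,\delta(t)+\int\frac w2e^{-w|t|}\rho'(dw).
\end{equation}
This is a probability distribution, because $M(0)=m^*$.
The convolution $p*q$ has the same centroid as $q$ and satisfies
\begin{equation}
Q_{\rm fast}[p*q]=Q[q],\quad\int_0^\tau W(p*q)\,dt\leq\int_0^\tau W(q)\,dt.\label{jensen}
\end{equation}
The second relation is Jensen's inequality, used as in Symanzik's bound on partition functions \cite{Symanzik}.
Thus $A_{\rm fast}[p*q]\leq A[q]$.
Convolution with $p$ is continuous, fixes constant loops, and preserves the range $[a,b]$.
It therefore maps admissible families in Eq.\,(\ref{pass}) to admissible families, which proves $S_{\rm fast}\leq S$.

For the centroid density we substitute $z_n=\sqrt{M(\nu_n)}\,q_n$ and obtain
\begin{gather}
G_N=e^{\tau m\omega^2X^2/2\hbar}\int\prod_{n=1}^Nd\gamma_n\;e^{-\int_0^\tau W(q)dt/\hbar},\label{Gz}\\
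d\gamma_n=\frac{\tau\nu_n^2}{\pi\hbar}\,e^{-\tau(\nu_n^2-\lambda^2)|z_n|^2/\hbar}\,d^2z_n.\nonumber
\end{gather}
The weights $\gamma_n$ are the same for all substrates.
If the $z_n$ produce the loop $q$ for the given substrate, they produce $p*q$ for the fast one.
Equation (\ref{jensen}) then gives $G_N\leq G_{N,\rm fast}$.

The limit $N\to\infty$ exists also below $T_C$, where the first few $\gamma_n$ have infinite weight.
Indeed, $V\geq0$ and $M\leq m^*$ imply $\int W dt\geq\tau\lambda^2\sum_{n\leq N}|z_n|^2$.
This bound makes the finitely many modes with $\nu_n\leq\lambda$ integrable, uniformly in $N$ and $M$.
The other $\gamma_n$ are Gaussians of weight $\nu_n^2/(\nu_n^2-\lambda^2)$, whose product converges, and $\sum|z_n|^2<\infty$ almost everywhere.
Moreover, $\int Wdt$ is continuous in the $L^2$ norm, since $W$ is convex and of quadratic growth.
Dominated convergence now shows that $G$ exists and is continuous under pointwise convergence of the $M(\nu_n)$.

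The slow bounds follow from a contraction of the paths.
For $0\leq\theta\leq1$ let $q_\theta=X+\theta(q-X)$.
Convexity and $\tau W(X)\leq\int W(q)dt$ give
\begin{equation}
\int_0^\tau W(q_\theta)\,dt\leq\int_0^\tau W(q)\,dt.\label{contract}
\end{equation}
Because $M$ decreases, $(\nu^2-\lambda^2)[M(\nu)-M(\lambda)]\leq0$ for all $\nu\geq0$.
Therefore
\begin{equation}
Q[q]\leq u\,Q_{\rm slow}[q],\qquad1\leq u=M(\lambda)/m\leq\kappa^{-2}.
\end{equation}
Fix $\eta>0$.
Choose $\theta=1$ if $Q_{\rm slow}[q]\leq0$, choose $\theta=0$ if $Q_{\rm slow}[q]\geq\eta$, and interpolate linearly in between.
In all three cases $Q[q_\theta]=\theta^2Q[q]\leq Q_{\rm slow}[q]+\eta/\kappa^2$.
With Eq.\,(\ref{contract}) we obtain $A[q_\theta]\leq A_{\rm slow}[q]+\eta/\kappa^2$.
The map $q\mapsto q_\theta$ again preserves admissible families, and $\eta\to0$ yields $S\leq S_{\rm slow}$.

For the centroid density we write $M_n=M(\nu_n)$ and show that $G_N$ does not decrease when $M_1,\dots,M_j$ are multiplied by a common factor $r\geq1$.
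If $\nu_j\leq\lambda$, this is evident in Eq.\,(\ref{G}), since each factor $M_ne^{-\tau(\nu_n^2-\lambda^2)M_n|q_n|^2/\hbar}$ with $n\leq j$ increases.
If $\nu_j>\lambda$, we integrate Eq.\,(\ref{Gz}) over $z_{j+1},\dots,z_N$.
Their weights are log-concave, and marginals of log-concave functions are log-concave (Pr\'ekopa's theorem \cite{Prekopa}).
The result is thus a log-concave function $\Phi(y)$ of $y=(q_1,\dots,q_j)$.
It is invariant under the time shifts $q_n\to e^{i\nu_nt}q_n$, and the average of $y$ over these shifts is zero.
Hence $\Phi(0)\geq\Phi(y)$, and so
\begin{equation}
\Phi(\theta y)\geq\Phi(y)^\theta\,\Phi(0)^{1-\theta}\geq\Phi(y).
\end{equation}
At fixed $z_n$ the multiplication replaces $y$ by $y/\sqrt r$, which proves the claim.
Starting from the slow substrate, we now apply it with $r=M_N/m$ for $j=N$ and with $r=M_j/M_{j+1}$ for each $j<N$.
This builds up the given $M_n$ and completes the proof of Eq.\,(\ref{mainG}).

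To see that the bounds are optimal, take a single mode of frequency $w$, for which
\begin{equation}
K_w(\nu)=m\nu^2+(m^*-m)\frac{(\lambda^2+w^2)\,\nu^2}{\nu^2+w^2}.
\end{equation}
Each $M_n$ varies continuously from $m$ to $m^*$ as $w$ goes from $0$ to $\infty$, which settles the case of $G$.
For $S$ we note that $K'(\nu_n)\leq(1+\eta)K(\nu_n)$ for all $n$ implies $S'\leq(1+\eta)S$, because $V\geq0$.
Hence $S$ is continuous in $w$.
For $w\to0$ the ratio $K_w(\nu_n)/(m\nu_n^2+\alpha)$ tends to one uniformly in $n\geq1$, so that $S\to S_{\rm slow}$.
For $w\to\infty$ the inequality $K_w\leq(1+\lambda^2/w^2)m^*\nu^2$ and Eq.\,(\ref{mainS}) give $S\to S_{\rm fast}$.

Applying Eq.\,(\ref{mainG}) to both the numerator and the denominator of Eq.\,(\ref{rate}), we find
\begin{equation}
\Gamma_{\rm slow}/\zeta\leq\Gamma\leq\zeta\,\Gamma_{\rm fast},\qquad\zeta=Z_{\rm fast}/Z_{\rm slow}.\label{rates}
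\end{equation}
These bounds include zero-point motion and anharmonicity to all orders, and they involve only frictionless one-dimensional path integrals.
For a harmonic well of frequency $\omega_0$ the Gaussian integrals give
\begin{equation}
\zeta=\frac{\kappa\omega_0\sinh(\tau\omega_1/2)}{\omega_1\sinh(\tau\kappa\omega_0/2)},\quad\omega_1^2=\omega_0^2+\omega^2-\lambda^2.\label{zeta}
\end{equation}

The exponents can be reduced to quadratures.
Without a substrate, Eq.\,(\ref{pass}) equals the familiar WKB expression \cite{Affleck}
\begin{equation}
S_0(m,V)=\min_E\Big[\tau E+2\int_a^b\!\sqrt{2m(V-E)_+}\,dq\Big],\label{wkb}
\end{equation}
where $E$ ranges from the higher minimum to $E_B$.
We include the argument because it is needed again below.
Consider a family whose action stays below $\tau E_B$.
On each of its loops the minimum $E$ of $V$ is attained at some $q\neq0$.
The values of $s$ for which it is attained at a negative $q$ form a closed nonempty set, and so do those for a positive $q$.
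The two sets cover $[0,1]$, so one loop attains its minimum at points $q_-<0<q_+$.
Since $\frac12m\dot q^2+V-E\geq\sqrt{2m(V-E)}\,|\dot q|$, its action is at least the bracket in Eq.\,(\ref{wkb}).

Conversely, let $E$ minimize the bracket.
If $E=E_B$, constant loops suffice.
Otherwise the right derivative of the bracket is nonnegative, which means that the round trip with $\frac12m\dot q^2=V-E$ takes at most the time $\tau$.
We move the constant loop to $q_-$ and let it make growing excursions of this kind until it reaches $q_+$.
We then transfer the waiting time from $q_-$ to $q_+$ and reverse the procedure on the other side.
The action never exceeds the bracket, which proves Eq.\,(\ref{wkb}).

It follows that $S_{\rm fast}=S_0(m/\kappa^2,V)$, or
\begin{equation}
S(T)\geq\kappa^{-1}S_0(T/\kappa).\label{scaling}
\end{equation}
Pollak's rescaling by the unstable mode is therefore a strict and optimal bound when it is applied to the full barrier.
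Furthermore, $V\geq E_B-\frac12m\omega^2q^2$ in Eq.\,(\ref{wkb}) gives, with $\tau_C=\hbar/kT_C$,
\begin{equation}
S_{\rm fast}\geq\min\{\tau E_B,\ \tau\Delta E+\tau_C(E_B-\Delta E)\}.\label{twoslope}
\end{equation}
The right-hand side is the two-slope law of Ref.\,\cite{Repp}.
Thus no substrate gives a smaller exponent than that law, and $S=\tau E_B$ for $T\geq T_C$.
Below $T_C$ the optimal replacement of the law is Eq.\,(\ref{mainS}).

We now turn to the cosine barrier $V=E_B\cos^2(\pi q/d)$ with $b=-a=d/2$, for which $\omega=(\pi/d)\sqrt{2E_B/m}$.
For $T<T_C$, setting $E=E_B(1-z^2)$ in Eq.\,(\ref{wkb}) gives
\begin{equation}
\frac{S_{\rm fast}}{\tau E_B}=\frac{2{\bf E}(z)}{{\bf K}(z)}-1+z^2,\qquad{\bf K}(z)=\frac{\pi T_C}{2T},\label{elliptic}
\end{equation}
where ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals of modulus $z$.
The other end of the range is
\begin{equation}
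S_{\rm slow}=S_0(m,U),\qquad U(q)=V(q)+\tfrac12\alpha q^2,\label{slowcos}
\end{equation}
taken between the two minima of $U$ next to the barrier.
The inequality $\leq$ holds because replacing $X$ by $0$ can only increase Eq.\,(\ref{slow}), and because constant loops reach the minima of $U$ with action at most $\tau\min U$.

For the opposite inequality we repeat the argument below Eq.\,(\ref{wkb}) with $V_X=V+\frac12\alpha(q-X)^2$, where $X$ is the centroid of each loop.
As $V_X(0)\geq E_B$, some loop has an action of at least $\tau E+2\int_{q_-}^{q_+}\sqrt{2m(V_X-E)}\,dq$, with $V_X(q_\pm)=E$.
It suffices to show that at every height $E'$ between $E$ and $E_B$ the barrier of $V_X$ is at least as wide as that of $U$.
We measure lengths in units of $d/2\pi$ and energies in units of $E_B/2$.
Then $V_X=1+\cos q+\frac12\epsilon(q-X)^2$ with $\epsilon=1-\kappa^2$, and we may assume $\epsilon>0$.
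Let $(c-h,c+h)$ be the component of $\{V_X>E'\}$ that contains $0$, so that $0<h<\pi$.
Equal values at its ends require $\epsilon h(c-X)=\sin c\sin h$.
The signs of the slopes at its ends require $\cos c\,\sin h\geq\epsilon h$, and hence $\cos c\geq\epsilon$.
Averaging the two end values, we obtain
\begin{equation}
E'-U(h)=(1-\cos c)\left[\frac{1+\cos c}{2\epsilon}\,\frac{\sin^2h}{h^2}-\cos h\right].
\end{equation}
This is nonnegative, since $1+\cos c\geq2\epsilon$ and $\sin^2h\geq h^2\cos h$.
Thus $E'\geq\min U$, and $h$ is at least the half-width of the barrier of $U$.
Integration over $E'$ with the weight $(E'-E)^{-1/2}$ proves Eq.\,(\ref{slowcos}).

Table \ref{tab} lists the limits of Eqs.\,(\ref{elliptic}) and (\ref{slowcos}).
The slow substrate produces no plateau.
Its Arrhenius slope tends to $\min U$, which is about $(\pi^2/4)(1-\kappa^2)E_B$ at weak coupling, although $\Delta E=0$.
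Over a finite temperature range, the slope below $T_C$ therefore need not measure the energy difference of the sites.

\begin{table}
\caption{Tunneling exponent of the unbiased cosine barrier for $T<T_C$, with $\delta=1-T/T_C$ and to leading order in each limit. Every harmonic substrate lies between the last two columns.\label{tab}}
\begin{tabular}{l|c|c|c|}
 & {\bf Two-slope law} & {\bf Fast} & {\bf Slow}\\ \hline
mass & $m^*$ & $m^*$ & $m$\\
barrier & parabola & $V$ & $U$\\
$S/\tau E_B$, $\delta\to0$ & $1-\delta$ & $1-2\delta^2$ & $1-2\kappa^4\delta^2$\\
$S$, $T\to0$ & $\tau_CE_B$ & $(4/\pi)\tau_CE_B$ & $\tau\min U$\\ \hline
\end{tabular}
\end{table}

The factor $\kappa$ also limits the vibrational line width.
The wells of the cosine have the curvature $m\omega^2$.
In the harmonic approximation, the normalized spectrum $g(dw)$ of the classical thermal displacements in a well is given by
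\begin{equation}
\frac{m\omega^2}{K(\nu)+m\omega^2}=\int\frac{w^2\,g(dw)}{\nu^2+w^2}.
\end{equation}
The limit $\nu\to\infty$ yields $\int w^2g(dw)=\omega^2$, and $\nu=\lambda$ yields $\int g(dw)(w^2-\lambda^2)/(w^2+\lambda^2)=0$.
Together they give the sum rule
\begin{equation}
\omega^2(1-\kappa^2)=\int\frac{(w^2-\lambda^2)^2}{w^2+\lambda^2}\,g(dw)\geq\sigma^2,\label{sumrule}
\end{equation}
where $\sigma^2$ is the variance of $g$ and the last step uses $(w+\lambda)^2\geq w^2+\lambda^2$.
A line of width $\sigma=\omega/2$, for example, lowers $T_C$ by at least 13\%.
By Eq.\,(\ref{scaling}) it raises the zero-temperature exponent by at least 15\%.

For the copper dimer we adopt the cosine barrier of Ref.\,\cite{Repp}, with $E_B=18\pm3$\,meV, $d=1.47$\,\AA, and the mass of one Cu atom.
The rigid estimate given there is $\hbar\omega/2\pi k=6.0$\,K, and we read the reported Arrhenius plot as $5\,{\rm K}\leq T_C\leq6$\,K.
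Then $\kappa\geq0.83$, or $0.77$ at the upper end of the error bar of $E_B$.
For the central value, Eq.\,(\ref{sumrule}) gives $\sigma\leq0.55\,\omega$ for any spectral density.
This leaves room for the blurring of levels inferred in Ref.\,\cite{Repp}, but excludes a much stronger coupling.
At 4\,K, Eq.\,(\ref{elliptic}) gives $S/\hbar\geq42.6$ for $T_C=6$\,K and $S/\hbar\geq48.4$ for $T_C=5$\,K.
The two-slope law gives $34.8$ and $41.8$, and the classical exponent is $52.2$.
A bias between $0$ and $\Delta E=1.3$\,meV, added to $V$, raises $S/\hbar$ by at most $\Delta E/kT=3.8$.
The factor in Eq.\,(\ref{zeta}) is at most about 3.
These numbers inherit the uncertainty of the fitted barrier, and those for $\kappa$ and $\sigma$ also depend on the assumed mass.

In summary, we have found the exact range of the instanton exponent and of the centroid density over all harmonic substrates with a given crossover temperature.
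The fast and slow limits, previously used as approximations, become optimal bounds once they are matched to the same $T_C$.
The results assume one reaction coordinate and linear coupling.
They concern the instanton and centroid rate theories and do not include the real-time corrections that arise, for instance, at very weak damping.
Within this scope, a measured exponent outside the range of Eq.\,(\ref{mainS}) rules out the assumed barrier for every substrate at once.

\end{document}
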